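\documentclass[reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\jx}{\langle x\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[Weak coupling for the Pauli operator]{A variational proof of the weak coupling asymptotics for the two-dimensional Pauli operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Baur's weak coupling asymptotics for the negative eigenvalues of the two-dimensional Pauli operator with non-radial magnetic field and potential. The proof is variational and needs no information on the resolvent. It yields the same remainder estimates under weaker assumptions, which allow the potential to change sign.
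\end{abstract}

\maketitle

\section{Introduction and Main results}

\subsection{Introduction}

Let $B=\operatorname{curl}A$ be a magnetic field in the plane. The Pauli operator is
\[
P(A)=P_+(A)\oplus P_-(A),\qquad P_\pm(A)=(i\nabla+A)^2\pm B,
\]
on $L^2(\R^2;\mathbb C^2)$. Its behaviour near zero energy is governed by the flux
\[
\alpha=\frac1{2\pi}\int_{\R^2}B\dd x .
\]
Complex conjugation turns $P_+(A)$ into $P_-(-A)$, so we take $\alpha\ge0$ throughout. By the theorem of Aharonov and Casher \cite{AC}, the kernel of $P(A)$ has dimension
\[
n=\#\{k\in\mathbb N_0: k<\alpha-1\}.
\]
There are also virtual bound states, that is, bounded zero modes which are not square integrable: one if $\alpha\notin\Z$ and two if $\alpha\in\Z$. We study the negative eigenvalues into which all these states turn when we pass to
\[
H(\eps)=P(A)-\eps V,\qquad \eps\searrow0,
\]
with an attractive potential $V$.

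The case $B=0$ goes back to Simon \cite{Simon}. In the presence of a field, Weidl \cite{Weidl} determined the number of weakly coupled eigenvalues. Frank, Morozov and Vugalter \cite{FMV} found their asymptotics for radial, compactly supported $B$ and $V$. Their proof is variational, and it needs the symmetry to make each eigenvalue the ground state energy of a half-line operator. Kova\v r\'ik \cite{Kov} derived threshold expansions of the resolvent of $P(A)$ for non-radial fields and obtained some of the eigenvalue asymptotics from them. Baur \cite{Baur} then settled the non-radial problem for every flux. He inserted Kova\v r\'ik's expansions into the Birman--Schwinger operator and took iterated Schur complements in several spectral windows.

We prove Baur's theorems without resolvent expansions, Birman--Schwinger operators or Schur complements, by a single argument for all fluxes and all eigenvalues. The idea is to split a function according to its Fourier coefficients of order $0,\dots,\lfloor\alpha\rfloor$ on the unit circle. This gives a zero eigenfunction, multiples of at most two explicit trial functions, and a remainder that obeys a Hardy inequality. These pieces are almost orthogonal for the form of $P_-(A)+\kappa^2$, and their energies lie on different scales. The variational principle then yields one scalar equation for each eigenvalue.

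Several ingredients are borrowed. The trial functions, built from Bessel functions, are those of \cite{FMV}, taken for a radial model weight. The comparison with a radial weight, followed by a Fourier decomposition and one-dimensional Hardy inequalities, was used in \cite{Weidl,FaK,FK,BK}. In particular, Baur and Kova\v r\'ik \cite{BK} count eigenvalues by imposing the same conditions on the unit circle as we do. What we add is the almost orthogonality and its use for excited states. Apart from textbook facts, everything needed is proved below.

The rest of this section introduces the zero modes and states the results. Section~\ref{sec:prelim} contains the estimates for the individual pieces, and Section~\ref{sec:proofs} the proofs of the theorems. The appendix translates our coefficients into the notation of \cite{Baur}.

\subsection{Gauge and Aharonov--Casher states}

We write $z=x_1+ix_2=re^{i\theta}$, $\db=\frac12(\partial_1+i\partial_2)$ and $\jx=(1+r^2)^{1/2}$.

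\begin{assumption}\label{ass:decay}
The functions $B,V:\R^2\to\R$ are measurable and $|B(x)|+|V(x)|\le C\jx^{-4}$.
\end{assumption}

The spectrum does not depend on the gauge, and we choose
\[
A=(\partial_2h,-\partial_1h),\qquad h(x)=-\frac1{2\pi}\int_{\R^2}B(y)\log|x-y|\dd y .
\]
Then $A$ is bounded and continuous, and $P_\pm(A)$ have form domain $H^1(\R^2)$. The operators $\Pi_j=i\partial_j+A_j$ satisfy $[\Pi_1,\Pi_2]=iB$ and $\Pi_1+i\Pi_2=2i\,e^h\db e^{-h}$. This gives the well-known identity
\begin{equation}\label{eq:gsr}
\int_{\R^2}\big(|(i\nabla+A)u|^2-B|u|^2\big)\dd x=4\int_{\R^2}e^{2h}|\db f|^2\dd x,\qquad u=e^hf\in H^1(\R^2).
\end{equation}
Since $e^h$ behaves like $r^{-\alpha}$ at infinity (Lemma~\ref{lem:weight}), the bounded zero modes of $P_-(A)$ are spanned by
\[
\psi_k=z^ke^h,\qquad 0\le k\le N:=\lfloor\alpha\rfloor .
\]
Those with $k<n$ span the kernel of $P_-(A)$, and those with $n\le k\le N$ are virtual bound states. We have $N=n+1$ if $\alpha$ is a positive integer, and $N=n$ otherwise. If $\alpha=0$, then $P_+(A)$ has the virtual bound state $e^{-h}$.

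\subsection{Main results}

The potential only has to be attractive on the zero modes.

\begin{assumption}\label{ass:pos}
We have $\int V|\psi|^2\dd x>0$ for every non-zero $\psi\in\operatorname{span}\{\psi_0,\dots,\psi_N\}$. If $\alpha=0$, the same holds for $\psi=e^{-h}$.
\end{assumption}

Let $P_0$ be the orthogonal projection onto $\ker P_-(A)$, and let $\mu_0\ge\dots\ge\mu_{n-1}>0$ be the eigenvalues of $P_0VP_0$ on this space. For $n\le k\le N$ put
\begin{equation}\label{eq:dk}
d_k=\min\Big\{\int_{\R^2}V|\psi|^2\dd x:\ \psi\in\psi_k+\operatorname{span}\{\psi_0,\dots,\psi_{k-1}\}\Big\}>0,
\end{equation}
and for $0<\nu<1$ put
\[
\gamma_\nu=\frac{4^{\nu-1}\Gamma(\nu)}{\pi\Gamma(1-\nu)} .
\]
In the following three theorems, Assumptions~\ref{ass:decay} and~\ref{ass:pos} are in force, $\eps>0$ is sufficiently small, and eigenvalues are counted with multiplicity.

\begin{theorem}[zero flux]\label{thm:zero}
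If $\alpha=0$, then $H(\eps)$ has exactly two negative eigenvalues, and these are
\[
\lambda_0^\pm(\eps)=-\exp\big(-\mu_\pm^{-1}\eps^{-1}(1+O(\eps))\big),\qquad \mu_\pm=\frac1{4\pi}\int_{\R^2}Ve^{\mp2h}\dd x .
\]
\end{theorem}

\begin{theorem}[non-integer flux]\label{thm:nonint}
If $\alpha=n+\alpha'$ with $0<\alpha'<1$, then $H(\eps)$ has exactly $n+1$ negative eigenvalues. With $\mu_n=(\gamma_{\alpha'}d_n)^{1/\alpha'}$, these are
\begin{align*}
\lambda_k(\eps)&=-\mu_k\,\eps\,\big(1+O(\eps^{\min\{\alpha',1-\alpha'\}})\big),\qquad 0\le k<n,\\
\lambda_n(\eps)&=-\mu_n\,\eps^{1/\alpha'}\big(1+O(\eps^{\min\{1,\frac1{\alpha'}-1\}})\big).
\end{align*}
\end{theorem}

\begin{theorem}[integer flux]\label{thm:int}
If $\alpha=n+1$ is a positive integer, then $H(\eps)$ has exactly $n+2$ negative eigenvalues. With $\mu_n=d_n/\pi$ and $\mu_{n+1}=d_{n+1}/(4\pi)$, these are
\begin{align*}
\lambda_k(\eps)&=-\mu_k\,\eps\,\big(1+O(|\log\eps|^{-1})\big),\qquad 0\le k<n,\\
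\lambda_n(\eps)&=-\mu_n\frac{\eps}{|\log\eps|}\Big(1+O\Big(\frac{\log|\log\eps|}{|\log\eps|}\Big)\Big),\\
\lambda_{n+1}(\eps)&=-\exp\big(-\mu_{n+1}^{-1}\eps^{-1}(1+O(\eps))\big).
\end{align*}
\end{theorem}

These statements contain the three main theorems of \cite{Baur}. There $B$ is continuous, $B$ and $V$ decay faster than $\jx^{-7}$ and $\jx^{-6}$ respectively, and $V\ge0$ is positive on a set of positive measure. This implies Assumption~\ref{ass:pos}, because a non-zero polynomial has finitely many zeros. That positivity on the zero modes should be enough was suggested in \cite{Baur}.

The number $d_k$ is a quotient of consecutive principal minors of the matrix $(\int V\overline{\psi_i}\psi_j\dd x)_{i,j}$. For radial $B$ and $V$ this matrix is diagonal, and one recovers the coefficients of \cite{FMV}.

A side remark in \cite{Baur} asserts that the remainder in Theorem~\ref{thm:nonint} is $O(\eps)$ whenever $0<\alpha<1$. For $\alpha\le\frac12$ this is part of the theorem. For $\alpha>\frac12$ it is false in general, as we show in Appendix~\ref{app:sharp}.

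\section{Preliminaries and Notation}\label{sec:prelim}

\subsection{Notation}

The constants $C$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $B$ and $V$. The parameter $\kappa>0$ is always sufficiently small, and
\[
\delta=\delta(\kappa)=\begin{cases}\kappa^{2\min\{\alpha',1-\alpha'\}},&\alpha\notin\Z,\\ |\log\kappa|^{-1},&\alpha\in\Z,\end{cases}
\qquad\text{where }\alpha'=\alpha-N .
\]
Let $w=e^{2h}$. We work on the space $\D=e^{-h}H^1(\R^2)$, in which $C_0^\infty(\R^2)$ is dense, with
\begin{align*}
\|f\|^2&=\int w|f|^2\dd x, & q[f]&=4\|\db f\|^2, & q_\kappa[f]&=q[f]+\kappa^2\|f\|^2,\\
\|f\|_*^2&=\int\jx^{-4}w|f|^2\dd x, & v[f]&=\int Vw|f|^2\dd x .
\end{align*}
The associated sesquilinear forms are antilinear in the first argument. Note that $|v(f,g)|\lesssim\|f\|_*\|g\|_*$. By \eqref{eq:gsr}, the form of $P_-(A)-\eps V+\kappa^2$ at $e^hf$ equals $q_\kappa[f]-\eps v[f]$.

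We denote by $\PP_m$ the polynomials in $z$ of degree at most $m$, with $\PP_{-1}=\{0\}$. Finally, let
\[
c_k(f)=\frac1{2\pi}\int_0^{2\pi}f(e^{i\theta})e^{-ik\theta}\dd\theta,\qquad
M=\{g\in\D: c_0(g)=\dots=c_N(g)=0\}.
\]
The functionals $c_k$ are continuous on $\D$ by the trace theorem.

\subsection{A Hardy inequality}

We compare $w$ with the radial weight $w_0=\max\{1,r\}^{-2\alpha}$.

\begin{lemma}\label{lem:weight}
We have $w\asymp w_0$. For $r\ge1$, the function $w/w_0-1$ is $O(r^{-1})$, and its mean over $\theta$ is $O(r^{-2})$.
\end{lemma}

\begin{proof}
The function $h$ is continuous, and for $r=|x|\ge1$
\[
\log\frac{w(x)}{w_0(x)}=-\frac1\pi\int_{\R^2}B(y)\log\frac{|x-y|}{|x|}\dd y .
\]
The region $|y|>r/2$ contributes $O(r^{-2})$, as the substitution $y=ry'$ shows. For $|y|\le r/2$ the logarithm is $O(|y|/r)$ and has mean zero over $\theta$. This region therefore contributes a term $O(r^{-1})$ with mean zero. Now exponentiate.
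\end{proof}

\begin{lemma}\label{lem:hardy}
Let $\ell(r)=1+|\log r|$ if $r<1$ or $\alpha\in\Z$, and $\ell(r)=1$ otherwise. For $g\in M$ and $r>0$,
\[
\int_0^{2\pi}(w|g|^2)(re^{i\theta})\dd\theta\lesssim\ell(r)\,q[g].
\]
In particular, $\|g\|_*^2\lesssim q[g]$.
\end{lemma}

\begin{proof}
By density it suffices to take $f\in C_0^\infty(\R^2)$ and $g=f-\sum_{k=0}^Nc_k(f)z^k$, and to bound the left side by $C\ell(r)q[f]$. Write the Fourier series of $f$ as $f=\sum_{m\in\Z}a_m(r)z^m$. Then $2\db f=e^{i\theta}\sum_m a_m'(r)z^m$, so with $\rho_m(r)=r^{2m}w_0(r)$ we have
\[
q[f]\asymp\sum_{m\in\Z}\int_0^\infty|a_m'(s)|^2\rho_m(s)\,s\dd s .
\]
The coefficient of $z^m$ in $g$ is $\int_{r_m}^ra_m'(s)\dd s$, where $r_m=0$ for $m<0$, $r_m=1$ for $0\le m\le N$, and $r_m=\infty$ for $m>N$. By the Cauchy--Schwarz inequality and Parseval's identity, it remains to check that
\[
\Big|\int_{r_m}^r\frac{\rho_m(r)}{\rho_m(s)}\frac{\mathrm ds}{s}\Big|\lesssim\ell(r)\qquad\text{uniformly in }m .
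\]
This holds because, for $s$ between $r_m$ and $r$,
\[
\frac{\rho_m(r)}{\rho_m(s)}\le
\begin{cases}
(s/r)^2,&m<0,\\
1,&0\le m\le N,\ r<1,\\
(s/r)^{2\alpha'},&0\le m\le N,\ r\ge1,\\
(r/s)^{2(1-\alpha')},&m>N.
\end{cases}\qedhere
\]
\end{proof}

As a consequence, the zero eigenfunctions are almost orthogonal to $M$.

\begin{lemma}\label{lem:kernel}
If $p\in\PP_{n-1}$ and $g\in M$, then $|q_\kappa(p,g)|^2\lesssim\delta\,q_\kappa[p]\,q_\kappa[g]$.
\end{lemma}

\begin{proof}
We may assume $n\ge1$ and $\|p\|=1$, so that $q_\kappa[p]=\kappa^2$. Then $w^{1/2}|p|\lesssim(1+r)^{-1-\sigma}$ with $\sigma=\alpha-n\in(0,1]$. We apply the Cauchy--Schwarz inequality and Lemma~\ref{lem:hardy} on each circle of radius $r<1/\kappa$, and the Cauchy--Schwarz inequality on the set $r>1/\kappa$. This gives
\[
\int w|p||g|\dd x\lesssim q[g]^{1/2}\int_0^{1/\kappa}\frac{\ell(r)^{1/2}\,r\dd r}{(1+r)^{1+\sigma}}+\kappa^\sigma\|g\| .
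\]
The integral on the right is $O(\kappa^{\sigma-1})$ if $\sigma=\alpha'<1$, and $O(|\log\kappa|^{3/2})$ if $\sigma=1$. In both cases the right side is $O(\kappa^{-1}\delta^{1/2}q_\kappa[g]^{1/2})$. Since $q_\kappa(p,g)=\kappa^2\int w\bar pg\dd x$, the claim follows.
\end{proof}

\subsection{Trial functions}

We use the following facts on the modified Bessel functions \cite[Ch.~10]{NIST}. The function $K_\nu=K_{-\nu}$ is positive on $(0,\infty)$, decays exponentially, and satisfies $(t^\nu K_\nu)'=-t^\nu K_{\nu-1}$. As $t\to0$, we have $K_0(t)=|\log t|+O(1)$, $K_1(t)=t^{-1}+O(1)$ and
\begin{equation}\label{eq:bessel}
K_\nu(t)=\tfrac12\Gamma(\nu)(t/2)^{-\nu}+\tfrac12\Gamma(-\nu)(t/2)^{\nu}+O(t^{2-\nu}),\qquad 0<\nu<1 .
\end{equation}

For $n\le k\le N$ let $\nu=\alpha-k\in[0,1]$, and define $u_k\in\D$ and $e_k>0$ by
\[
u_k=z^k\chi(r),\qquad
\chi(r)=\begin{cases}1,&r\le1,\\ r^\nu K_\nu(\kappa r)/K_\nu(\kappa),&r>1,\end{cases}
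\qquad e_k=2\pi\kappa\,\frac{K_{1-\nu}(\kappa)}{K_\nu(\kappa)} .
\]
The expansions above give
\begin{equation}\label{eq:ek}
e_k=(1+O(\delta))\cdot\begin{cases}4\pi|\log\kappa^2|^{-1},&\nu=0,\\ \gamma_\nu^{-1}\kappa^{2\nu},&0<\nu<1,\\ \pi\kappa^2|\log\kappa^2|,&\nu=1.\end{cases}
\end{equation}
We also set $e_k=\kappa^2$ for $k<n$, and $e_{N+1}=1$. By \eqref{eq:ek}, these scales are separated:
\begin{equation}\label{eq:scales}
e_j\lesssim\delta\,e_{j+1},\qquad n-1\le j\le N .
\end{equation}

\begin{lemma}\label{lem:trial}
Let $n\le k\le N$, and let $f\in\D$ satisfy $c_k(f)=0$. Then
\[
q_\kappa[u_k]=e_k(1+O(\delta)),\qquad |q_\kappa(u_k,f)|^2\lesssim\delta e_k\,q_\kappa[f],\qquad \|u_k-z^k\|_*^2\lesssim\delta e_k .
\]
\end{lemma}

\begin{proof}
On $(1,\infty)$ we have $-r^{1-2\nu}\chi'=\kappa r^{1-\nu}K_{1-\nu}(\kappa r)/K_\nu(\kappa)>0$. Hence
\begin{equation}\label{eq:ode}
(r^{1-2\nu}\chi')'=\kappa^2r^{1-2\nu}\chi,\qquad -2\pi\chi'(1+)=e_k .
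\end{equation}
Thus both $\chi$ and $r^{1-2\nu}|\chi'|$ decrease, so $0<\chi\le1$ and $|\chi'|\le e_kr^{2\nu-1}$.

Consider the model form
\[
q_\kappa^\circ[g]=\int_{r>1}w_0\big(4|\db g|^2+\kappa^2|g|^2\big)\dd x .
\]
For $g=\sum_ma_m(r)z^m\in C_0^\infty(\R^2)$, integration by parts and \eqref{eq:ode} give
\[
q_\kappa^\circ(u_k,g)=2\pi\int_1^\infty(\chi'a_k'+\kappa^2\chi a_k)\,r^{1-2\nu}\dd r=e_k\,c_k(g).
\]
By density, $q_\kappa^\circ(u_k,g)=e_kc_k(g)$ for all $g\in\D$. In particular, $q_\kappa^\circ(u_k,f)=0$ and $q_\kappa^\circ[u_k]=e_k$. The error made by using the model form is
\begin{equation}\label{eq:error}
(q_\kappa-q^\circ_\kappa)(u_k,g)=\kappa^2\int_{r<1}w\,\overline{u_k}\,g\dd x+\int_{r>1}(w-w_0)\big(4\,\overline{\db u_k}\,\db g+\kappa^2\,\overline{u_k}\,g\big)\dd x .
\end{equation}
All three quantities in the lemma are controlled by
\[
I=\kappa^2+\int_1^\infty(\chi'^2+\kappa^2\chi^2)\,r^{-1-2\nu}\dd r .
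\]
First take $g=u_k$ in \eqref{eq:error}. The bracket is then radial, so only the mean of $w/w_0-1$ over $\theta$ enters, and Lemma~\ref{lem:weight} gives $|q_\kappa[u_k]-e_k|\lesssim I$. Next take $g=f$. The bound $|w-w_0|\lesssim w_0/r$ and the Cauchy--Schwarz inequality give $|q_\kappa(u_k,f)|^2\lesssim I\,q_\kappa[f]$. Finally, since $\chi(1)=1$, the classical one-dimensional Hardy inequality gives
\[
\|u_k-z^k\|_*^2\lesssim\int_1^\infty(1-\chi)^2r^{-3-2\nu}\dd r\le\int_1^\infty\chi'^2r^{-1-2\nu}\dd r\le I .
\]

It remains to show $I\lesssim\delta e_k$. The range $r>1/\kappa$ contributes at most $\kappa^2q_\kappa^\circ[u_k]=\kappa^2e_k$ to $I$. On the remaining range we use the pointwise bounds on $\chi$ and $\chi'$, and find
\[
I\lesssim\kappa^2+e_k^2\int_1^{1/\kappa}r^{2\nu-3}\dd r+\kappa^2\int_1^{1/\kappa}r^{-1-2\nu}\dd r\lesssim
\begin{cases}
e_k^2+\kappa^2|\log\kappa|,&\nu=0,\\
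e_k^2+\kappa^2,&0<\nu<1,\\
e_k^2|\log\kappa|+\kappa^2,&\nu=1.
\end{cases}
\]
By \eqref{eq:ek}, this is $O(\delta e_k)$ in each case.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{A scalar equation for each eigenvalue}

For $0\le k<n$ we write $d_k=\mu_k$. All three theorems follow from the next statement.

\begin{proposition}\label{prop:main}
For small $\eps>0$, the negative spectrum of $P_-(A)-\eps V$ consists of exactly $N+1$ eigenvalues $\lambda_0\le\dots\le\lambda_N$. They satisfy
\begin{equation}\label{eq:main}
\eps\,d_k=e_k(\kappa)\big(1+O(\delta(\kappa))\big),\qquad\text{where }\kappa^2=|\lambda_k|\le\eps\|V\|_\infty .
\end{equation}
\end{proposition}

\begin{proof}
Fix $0\le k\le N$, and put $m=\max\{k,n-1\}$ and $s=e_k/d_k$. Note that $e_m=e_k$.

\medskip
\noindent\textbf{Step 1: Splitting the form domain.}
Every $f\in\D$ is a sum of at most four pieces, $f=f_{n-1}+\dots+f_{N+1}$, where
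\[
f_{n-1}=\sum_{i=0}^{n-1}c_i(f)z^i,\qquad f_j=c_j(f)u_j\quad(n\le j\le N),\qquad f_{N+1}\in M .
\]
For $n\le j\le N$, the functional $c_j$ vanishes on all pieces other than $f_j$. Lemmas~\ref{lem:kernel} and~\ref{lem:trial} therefore give $|q_\kappa(f_i,f_j)|^2\lesssim\delta\,q_\kappa[f_i]\,q_\kappa[f_j]$ for all $i\ne j$. We estimate the cross terms containing $f_m$ by $2\sqrt{\delta ab}\le\eta^{-1}\delta a+\eta b$, with $a=q_\kappa[f_m]$ and a small fixed $\eta$. The other cross terms are $O(\delta^{1/2})\sum_{j\ne m}q_\kappa[f_j]$. Hence
\begin{equation}\label{eq:orth}
\Big|q_\kappa[f]-\sum_jq_\kappa[f_j]\Big|\le C\delta\,q_\kappa[f_m]+\frac12\sum_{j\ne m}q_\kappa[f_j].
\end{equation}
Moreover, for every $j$,
\begin{equation}\label{eq:star}
e_j\|f_j\|_*^2\lesssim q_\kappa[f_j].
\end{equation}
This is clear for $j=n-1$. It follows from Lemma~\ref{lem:trial} for $n\le j\le N$, and from Lemma~\ref{lem:hardy} for $j=N+1$.

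\medskip
\noindent\textbf{Step 2: The polynomial part.}
Put
\[
f_\le=\sum_{j\le m}f_j,\qquad f_>=\sum_{j>m}f_j,\qquad p=\sum_{i=0}^mc_i(f)z^i\in\PP_m .
\]
By Assumption~\ref{ass:pos}, $v^{1/2}$ is a norm on the finite-dimensional space $\PP_m$, so it is equivalent to every other norm there. Lemma~\ref{lem:trial} and \eqref{eq:scales} thus give $\|f_\le-p\|_*^2\lesssim\delta^2v[p]$, and
\begin{equation}\label{eq:poly}
v[f_\le]=(1+O(\delta))v[p],\qquad\|f_\le\|_*^2\lesssim v[p],\qquad\sum_{j<m}q_\kappa[f_j]\lesssim\delta s\,v[p].
\end{equation}
Let $b[p]=\|p\|^2$ if $k<n$, and $b[p]=|c_k(p)|^2$ if $k\ge n$. In both cases
\begin{equation}\label{eq:fm}
q_\kappa[f_m]=(1+O(\delta))\,s\,d_k\,b[p].
\end{equation}
There are subspaces $U_+,U_-\subset\PP_m$, of dimension $k+1$ and of codimension $k$ respectively, such that
\begin{equation}\label{eq:U}
d_kb\le v\ \text{ on }U_+,\qquad d_kb\ge v\ \text{ on }U_- .
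\end{equation}
Indeed, if $k<n$, we take the spans of the eigenvectors of $v$ relative to $\|\cdot\|^2$ that belong to $\mu_0,\dots,\mu_k$ and to $\mu_k,\dots,\mu_{n-1}$. If $k\ge n$, we take $U_+=\PP_k$, and for $U_-$ the line through the monic polynomial that attains the minimum in \eqref{eq:dk}.

\medskip
\noindent\textbf{Step 3: Upper bound.}
The functions $f$ with $f_>=0$ and $p\in U_+$ form a space of dimension $k+1$. On this space, \eqref{eq:orth} and \eqref{eq:poly}--\eqref{eq:U} give
\begin{equation}\label{eq:upper}
q_\kappa[f]\le(1+C\delta)\,q_\kappa[f_m]+C\delta s\,v[p]\le(1+C\delta)\,s\,v[f].
\end{equation}

\medskip
\noindent\textbf{Step 4: Lower bound.}
The functions $f$ with $p\in U_-$ form a subspace of codimension $k$ in $\D$. Let $f$ be such a function and put $T=\sum_{j>m}q_\kappa[f_j]$. By \eqref{eq:star} and \eqref{eq:scales}, $s\|f_>\|_*^2\lesssim\delta T$. Expanding $v[f_\le+f_>]$ and using \eqref{eq:poly}, we get
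\[
s\,v[f]\le(1+C\delta)\,s\,v[p]+C\big(\delta s\,v[p]\,T\big)^{1/2}+C\delta T\le(1+C\delta)\,s\,v[p]+\tfrac12T .
\]
Now \eqref{eq:U}, \eqref{eq:fm} and \eqref{eq:orth} yield
\begin{equation}\label{eq:lower}
s\,v[f]\le(1+C\delta)\,q_\kappa[f_m]+\tfrac12T\le(1+C\delta)\,q_\kappa[f].
\end{equation}

\medskip
\noindent\textbf{Step 5: Counting eigenvalues.}
For $\kappa\ge0$, let $\mathcal N(\kappa)$ be the dimension of the spectral subspace of $P_-(A)-\eps V$ for $(-\infty,-\kappa^2)$. By the variational principle, it is the maximal dimension of a subspace of $\D$ on which $q_\kappa-\eps v$ is negative definite. So for small $\kappa>0$, \eqref{eq:upper} and \eqref{eq:lower} show that
\begin{equation}\label{eq:count}
\eps>(1+C\delta)s\ \Longrightarrow\ \mathcal N(\kappa)\ge k+1,\qquad\quad
\eps\le\frac{s}{1+C\delta}\ \Longrightarrow\ \mathcal N(\kappa)\le k .
\end{equation}
Since $s\to0$ as $\kappa\to0$, the first implication with $k=N$ gives $\mathcal N(0)\ge N+1$. For small $\eps$, Lemma~\ref{lem:hardy} gives $q\ge\eps v$ on $M$, which has codimension $N+1$. Hence $\mathcal N(0)=N+1$.

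Finally, let $\kappa^2=|\lambda_k|$. Since $q\ge0$, we have $\kappa^2\le\eps\|V\|_\infty$, so $\kappa$ is small. We have $\mathcal N(\kappa)\le k$, while $\mathcal N(\kappa')\ge k+1$ for all $\kappa'<\kappa$. As $s$ and $\delta$ are continuous in $\kappa$, \eqref{eq:count} implies $(1+C\delta)^{-1}s\le\eps\le(1+C\delta)s$. This is \eqref{eq:main}.
\end{proof}

For positive flux, the other spin component plays no role.

\begin{lemma}\label{lem:plus}
If $\alpha>0$, then $P_+(A)-\eps V\ge0$ for small $\eps>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:gsr} for the field $-B$, the form of $P_+(A)$ at $u=e^{-h}\bar f$ is $4\int w^{-1}|\db f|^2\dd x$. Let $h_1=\alpha\log\jx$, so that $w^{-1}\asymp e^{2h_1}$. The corresponding field is $-\Delta h_1=-2\alpha\jx^{-4}$. We apply \eqref{eq:gsr} with $h_1$ in place of $h$ and drop the gradient term:
\[
4\int w^{-1}|\db f|^2\dd x\asymp4\int e^{2h_1}|\db f|^2\dd x\ge2\alpha\int\jx^{-4}e^{2h_1}|f|^2\dd x\gtrsim\int|V||u|^2\dd x .\qedhere
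\]
\end{proof}

It remains to insert \eqref{eq:ek} into \eqref{eq:main} and to solve for $E=|\lambda_k|$.

\subsection{Zero flux -- Proof of Theorem~\ref{thm:zero}}

Here $N=0$. More generally, let $\alpha\in\Z$ and $k=N$, so that $\nu=0$. Then \eqref{eq:main} reads $\eps d_N=4\pi|\log E|^{-1}(1+O(|\log E|^{-1}))$. Hence $|\log E|^{-1}\asymp\eps$ and
\begin{equation}\label{eq:exp}
\log E=-\frac{4\pi}{\eps d_N}\,(1+O(\eps)).
\end{equation}
For $\alpha=0$ we have $d_0=4\pi\mu_-$, which gives $\lambda_0^-$. Replacing $B$ by $-B$ gives $\lambda_0^+$. \qed

\subsection{Non-integer flux -- Proof of Theorem~\ref{thm:nonint}}

By Lemma~\ref{lem:plus} and Proposition~\ref{prop:main}, there are exactly $N+1=n+1$ negative eigenvalues. Here $\delta=E^{\min\{\alpha',1-\alpha'\}}$.

For $k<n$, \eqref{eq:main} gives $E=\mu_k\eps(1+O(\delta))$, and so $\delta\asymp\eps^{\min\{\alpha',1-\alpha'\}}$. For $k=n$, it gives $E^{\alpha'}=\gamma_{\alpha'}d_n\eps(1+O(\delta))$. Thus $E=\mu_n\eps^{1/\alpha'}(1+O(\delta))$, and so $\delta\asymp\eps^{\min\{1,\frac1{\alpha'}-1\}}$. \qed

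\subsection{Integer flux -- Proof of Theorem~\ref{thm:int}}

In the same way, there are exactly $N+1=n+2$ negative eigenvalues. Here $\delta\asymp|\log E|^{-1}$.

For $k<n$, \eqref{eq:main} gives $E=\mu_k\eps(1+O(\delta))$, and so $\delta\asymp|\log\eps|^{-1}$. For $k=n$, it gives $E|\log E|=\mu_n\eps(1+O(\delta))$. Taking logarithms shows that $|\log E|=|\log\eps|+O(\log|\log\eps|)$, and inserting this back yields the formula for $\lambda_n$. The case $k=n+1$ is \eqref{eq:exp}. \qed

\appendix

\section{Comparison with Baur's formulation}

Nothing in this appendix is used in the proofs above. We now work under the hypotheses of \cite{Baur}; in particular, $V\ge0$.

\subsection{The coefficients}

The operators $P_0VP_0$ and $V^{1/2}P_0V^{1/2}$ have the same non-zero eigenvalues, so $\mu_0,\dots,\mu_{n-1}$ are the numbers in \cite{Baur}. The states $\psi_k$ are written there with $\bar z$ in place of $z$. This only conjugates their Gram matrices and affects no coefficient.

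For $\alpha>0$ and $n\le k\le N$, the coefficient $\mu_k$ is expressed in \cite{Baur} through a virtual bound state $\varphi$ from \cite{Kov}. It is called $\varphi^-$ for non-integer flux. For integer flux it is called $\varphi_2^-$ if $k=n$, and $\varphi_1^-$ if $k=n+1$. Its decay shows that $\varphi\in a\psi_k+\operatorname{span}\{\psi_j\}_{j<k}$ for some $a\ne0$. Let $\phi$ be the component of $V^{1/2}\varphi$ orthogonal to all $V^{1/2}\psi_j$ with $j<k$. Then $\|\phi\|_{L^2}^2=|a|^2d_k$. The formulas of \cite{Baur} are ours with $\|\phi\|_{L^2}^2$ in place of $d_k$. (In the formula for $\mu_{n+1}$, only the summand $\Pi_{11}/(4\pi)$ of the operator $K$ defined there contributes, by the orthogonality just stated.)

It remains to check that $|a|=1$. Choose a compactly supported $F\in L^2(\R^2)$ with $\int\bar F\psi_j\dd x=0$ for $j<k$ and $\int\bar F\psi_k\dd x=1$. The state $\varphi$ is normalized by its role in the resolvent expansions quoted in \cite[Sec.~2.2]{Baur}, according to which
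\[
\lim_{\kappa\to0}e_k\big(F,(P_-(A)+\kappa^2)^{-1}F\big)_{L^2}=\Big|\int\bar F\varphi\dd x\Big|^2=|a|^2 .
\]
We can also compute this limit directly. The scalar product is the supremum of $|\int\bar Fe^hf\dd x|^2/q_\kappa[f]$ over $0\ne f\in\D$. Lemma~\ref{lem:trial}, \eqref{eq:scales}, \eqref{eq:orth} and \eqref{eq:star} give
\[
\int\bar Fe^hf\dd x=c_k(f)+O\big((\delta\,q_\kappa[f]/e_k)^{1/2}\big),\qquad
\sup_{f\ne0}\frac{e_k|c_k(f)|^2}{q_\kappa[f]}=1+O(\delta).
\]
So the limit is $1$, and the two sets of coefficients agree.

\subsection{The remainder for flux between one half and one}\label{app:sharp}

Let $\frac12<\alpha<1$. Let $B\ge0$ be radial, and let $B$ and $V$ be supported in the unit disc. Then $h(x)=-\frac1{2\pi}\int B(y)\log\max\{r,|y|\}\dd y$. Hence $w=w_0$ for $r\ge1$ and $w\le r^{-2\alpha}$ for $r<1$. Since $w$ is bounded,
\[
\beta=\int_{r<1}(r^{-2\alpha}-w)\dd x=\frac{\pi}{1-\alpha}-\int_{r<1}w\dd x>0 .
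\]
By \eqref{eq:bessel}, $e_0=\gamma_\alpha^{-1}\kappa^{2\alpha}-\frac\pi{1-\alpha}\kappa^2+O(\kappa^{4\alpha})$. For $\kappa^2=|\lambda_0|$ we have $\eps v\le q_\kappa$ on $\D$, so \eqref{eq:error} gives
\[
\eps d_0=\eps v[u_0]\le q_\kappa[u_0]=e_0+\kappa^2\int_{r<1}w\dd x=\gamma_\alpha^{-1}|\lambda_0|^\alpha-\beta|\lambda_0|+O(|\lambda_0|^{2\alpha}).
\]
As $2\alpha>1$ and $|\lambda_0|\asymp\eps^{1/\alpha}$, it follows that $|\lambda_0|\ge\mu_0\eps^{1/\alpha}(1+c\,\eps^{\frac1\alpha-1})$ for some $c>0$ and all small $\eps$. Thus the remainder in Theorem~\ref{thm:nonint} is sharp in this range and cannot be replaced by $O(\eps)$.

\end{document}
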